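\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Nu}{\mathit{Nu}}
\newcommand{\Ra}{\mathit{Ra}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\LARGE Heat transport in infinite Prandtl number convection of power-law fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Rayleigh--B\'enard convection between no-slip plates for an inertialess fluid with viscous stress $|Du|^{p-2}Du$. Boundary layer theory predicts that the Nusselt number and the Rayleigh number are related by $\Nu\sim\Ra^{1/(2p-1)}$, while the energy method only bounds the exponent by $1/(2p-2)$. We prove the upper bound $\Nu\lesssim(\Ra\log\Ra)^{1/(2p-1)}$ for all $p$ in an interval around the Newtonian value $2$, and for planar flows also for $2\le p\le5/2$. For every $p>1$, we prove $\Nu\lesssim\Ra^{2/(4p-3)}$. The estimates hold for time-dependent weak solutions, uniformly in the aspect ratio.
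\end{abstract}

\section{Introduction}

A layer of fluid that is kept hot at the bottom and cold at the top starts to move once buoyancy overcomes friction. In the limit of infinite Prandtl number, where inertia plays no role, this is the basic model for the slow flow in planetary mantles and ice shells. The main question is how the Nusselt number $\Nu$, the heat flux in units of the conductive flux, grows with the Rayleigh number $\Ra$, the non-dimensional strength of the heating.

For a Newtonian fluid between no-slip plates, Malkus \cite{Malkus} predicted $\Nu\sim\Ra^{1/3}$. Howard \cite{Howard} derived the bound $\Nu\lesssim\Ra^{1/2}$ from the energy balances. Constantin and Doering \cite{CD} first reached the exponent $1/3$, up to a logarithmic factor. Doering, Otto and Reznikoff \cite{DOR} obtained $\Nu\lesssim(\Ra\log\Ra)^{1/3}$ from a Hardy--Rellich inequality, Otto and Seis \cite{OS} reduced the correction to a double logarithm, and its removal is the subject of the work of Chanillo and Malchiodi \cite{CM}. For stress-free plates, the exponent $5/12$ of \cite{WD} was recently lowered to $2/5$ \cite{DJLW}. Each of these improvements of Howard's bound uses that the velocity solves a linear equation.

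Rock and ice, however, often deform by dislocation creep, in which the strain rate grows like the $n$-th power of the stress. Many polymer solutions and suspensions obey similar laws. With $p=1+1/n$, the stress is then proportional to $|Du|^{p-2}Du$, where $Du$ is the symmetric part of the velocity gradient. The fluid is shear-thinning for $p<2$ and shear-thickening for $p>2$. Its Rayleigh number is proportional to the power $2p-1$ of the depth of the layer. If the heat flux is set by the boundary layers alone, and thus does not depend on the depth, then
\begin{equation}\label{law}
\Nu\sim\Ra^{1/(2p-1)}=\Ra^{n/(n+2)}.
\end{equation}
Scaling laws of this kind are widely used in geodynamics, where they rest on boundary layer arguments and on simulations \cite{PTT,PM,Solomatov}. We are not aware of an earlier rigorous Nusselt bound for $p\neq2$. The natural benchmark is Howard's argument, which gives $\Nu\lesssim\Ra^{1/(2p-2)}$; see \eqref{howard} below.

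Our main result shows that \eqref{law} holds as an upper bound, up to a logarithm, for a range of nonlinear rheologies. It also lowers the energy exponent for every $p$.

\begin{theorem}\label{T1}
There is an absolute constant $\eps_0>0$ such that the following holds for $\Ra\ge2$. If $|p-2|\le\eps_0$, or if the flow is planar and $2\le p\le5/2$, then
\begin{equation}\label{main1}
\Nu\lesssim(\Ra\log\Ra)^{1/(2p-1)}.
\end{equation}
For every $1<p<\infty$,
\begin{equation}\label{main2}
\Nu\lesssim\Ra^{2/(4p-3)}.
\end{equation}
The implicit constants depend only on $p$.
\end{theorem}

At $p=2$, estimate \eqref{main1} is the bound of \cite{DOR}. The exponent in \eqref{main2} is the harmonic mean of the energy exponent and the predicted one. It stays bounded as $p\to1$, which the energy exponent does not.

We do not prove \eqref{main1} for all $p$, and we prove no lower bounds. The constant $\eps_0$ is effective, but we have not computed it and do not claim that it reaches the geophysical value $n=3$, that is, $p=4/3$. For this value, the theorem lowers the exponent from $3/2$ to $6/7$, while \eqref{law} predicts $3/5$.

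The proof of \eqref{main1} rests on a nonlinear version of the inequality of \cite{DOR}, which is Proposition \ref{P1} below. It does not follow from the linear one by continuity in $p$. The weight in that inequality is critical, and a uniform shear flow leaves no room to absorb an error. We show that the nonlinear error terms are, after subtracting exact divergences, quadratic in the deviation from such a shear. The proof of \eqref{main2} adapts the translation method of Savar\'e \cite{Savare}. For bounds on another non-Newtonian model, viscoelastic shear flow, we refer to \cite{CCW}.

We now state the model. We write $x=(y,z)\in\R^2\times(0,1)$ and $u=(v,w)\in\R^2\times\R$. All fields are periodic in $y$, with arbitrary periods. Setting $S(A)=|A|^{p-2}A$, the temperature $T$, the velocity $u$ and the pressure $P$ solve
\begin{align}
\partial_tT+u\cdot\nabla T&=\Delta T,\label{heat}\\
-\dv S(Du)+\nabla P&=\Ra\,Te_z,\qquad\dv u=0.\label{stokes}
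\end{align}
We impose $u=0$ on both plates, $T=1$ on $\{z=0\}$ and $T=0$ on $\{z=1\}$. A flow is \emph{planar} if it does not depend on $y_2$ and $v_2=0$.

By a solution we mean a pair $(T,u)$ with the following properties. The temperature belongs to $L^2_{\rm loc}([0,\infty);H^1)$, takes its boundary values, solves \eqref{heat} in distributions, and obeys the maximum principle $0\le T\le1$. For almost every time, $u\in W^{1,p}_0$ is solenoidal and
\begin{equation}\label{weak}
\int S(Du):D\tilde u\dd x=\Ra\int T\tilde w\dd x
\end{equation}
for all solenoidal $\tilde u=(\tilde v,\tilde w)\in W^{1,p}_0$. No further regularity is assumed.

We fix $t_*\ge1$ and let $\la\cdot\ra$ denote the average over $y$ and over $t\in(0,t_*)$. The Nusselt number is
\[
\Nu=\int_0^1\la wT-\partial_zT\ra\dd z=1+\int_0^1\la wT\ra\dd z.
\]
Our bounds are uniform in $t_*$, so they also hold for the limit superior as $t_*\to\infty$.

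\section{Proofs}

In $\int\cdot\dd x$ and in $\|\cdot\|_p$, the integral over $y$ is normalised to be the average over a period cell. Matrices carry the Frobenius norm. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $p$, and $A\sim B$ if in addition $B\lesssim A$. The symbols $\nabla_y$, $\dv_y$ and $D_y$ denote horizontal derivatives.

We use Korn's inequality $\|\nabla u\|_p\lesssim\|Du\|_p$ for periodic fields that vanish outside a slab. Its constant does not depend on the periods, as one sees by cutting off over many periods and applying the inequality on $\R^3$.

\subsection{The Nusselt number and the plan of the proof}

Let $j(z)=\la wT-\partial_zT\ra$. Averaging \eqref{heat} and using $0\le T\le1$ gives $|j'|\le1/t_*\le1$. Since $j$ has mean $\Nu$,
\begin{equation}\label{flux}
|j(z)-\Nu|\le1\qquad\text{for }0<z<1.
\end{equation}
Choosing $\tilde u=u$ in \eqref{weak} gives
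\begin{equation}\label{energy}
\int_0^1\la|\nabla u|^p\ra\dd z\lesssim\int_0^1\la|Du|^p\ra\dd z=\Ra\,(\Nu-1).
\end{equation}

We may assume that $\Nu\ge64$, and we fix
\[
\delta=4/\Nu\le1/16.
\]
Following Otto and Seis \cite{OS}, we evaluate the flux near the bottom plate. By \eqref{flux} and the maximum principle,
\[
\Nu-1\le\frac1\delta\int_0^\delta j\dd z\le\frac1\delta\int_0^\delta\la|w|\ra\dd z+\frac1\delta.
\]
The last term equals $\Nu/4$ and can be absorbed. The inequalities of Jensen and Poincar\'e, together with $|\partial_zw|\le|Du|$, then yield
\begin{equation}\label{loc}
\Nu^{2p}\lesssim\frac1{\delta^{p+1}}\int_0^\delta\la|w|^p\ra\dd z\le\frac1\delta\int_0^\delta\la|Du|^p\ra\dd z.
\end{equation}
Bounding the last integral by \eqref{energy}, we obtain the analogue of Howard's bound,
\begin{equation}\label{howard}
\Nu^{2p-2}\lesssim\Ra.
\end{equation}

This step allows all of the dissipation to take place in the boundary layer. The exponent in \eqref{law} would follow if the dissipation per unit volume were no larger there than on average. In Section \ref{S22} we prove this up to a logarithm for the middle term of \eqref{loc}. In Section \ref{S23} we prove a weaker estimate that is valid for all $p$.

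\subsection{The predicted exponent}\label{S22}

Throughout this subsection, $3/2\le p\le5/2$ and all constants are absolute. Up to the proof of \eqref{main1}, we work in the half-space $\{z>0\}$, and there is no time dependence. Our goal is the following inequality.

\begin{prop}\label{P1}
Let $u=(v,w)\in W^{1,p}$ be solenoidal, vanish outside $\{\delta<z<1/4\}$, and satisfy $\int_0^\infty v\dd z=0$. Suppose that $|p-2|\le\eps_0$, or that $u$ is planar and $2\le p\le5/2$. Then there is a solenoidal $\tilde u\in W^{1,p}$ that vanishes outside $\{\delta<z<1\}$ and satisfies
\[
\tilde w=\frac wz,\qquad\|zD\tilde u\|_p\lesssim\|\nabla u\|_p,\qquad
\int S(Du):D\tilde u\dd x\gtrsim\frac1{\delta^{p+1}}\int_{\{z<2\delta\}}|w|^p\dd x.
\]
\end{prop}

The field $\tilde u$ will depend linearly on $u$, and no constant will depend on the support of $u$. By mollification, we may therefore assume that $u$ is smooth.

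\medskip\noindent\textbf{The test field.}
We set
\[
\phi=\frac1z\int_0^zv\dd z',\qquad U=(g,f)=(\partial_z\phi,-\dv_y\phi),\qquad N=D_y\phi,\qquad G=\frac\phi z.
\]
These fields vanish outside $\{\delta<z<1/4\}$. The field $U$ is solenoidal, and $f=w/z$. Since $u=zU+(\phi,0)$, we have
\begin{equation}\label{split}
Du=R+X,\qquad R=\begin{pmatrix}N&g\\g^T&f\end{pmatrix},\qquad X=zDU.
\end{equation}
The horizontal block of $X$ is $X_{yy}=z\partial_zN$, and its mixed block is $X_{yz}=\frac z2(\partial_zg+\nabla_yf)$. Moreover, $f=-\operatorname{tr}N$ and $z\partial_zG=g-G$.

The matrix $X$ vanishes where $\phi$ is horizontally solenoidal and independent of $z$. To detect such motions, we add a purely horizontal field to $U$. Let $\rho$ be a smooth radial probability density supported in the unit disc of $\R^2$, and let
\[
K(\xi)=\frac{\xi}{2\pi|\xi|^2}\int_{|\xi'|>|\xi|}\rho\dd\xi'.
\]
Then $K$ is integrable and compactly supported, and $\dv K=\delta_0-\rho$, where $\delta_0$ is the Dirac mass. We write
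\[
(k\star F)(y,z)=\int k(\xi)F(y-z\xi,z)\dd\xi,\qquad\bar F(y,z)=2\int_{1/2}^1F(y,\tau z)\dd\tau,
\]
so that $z\nabla_y(k\star F)=\nabla k\star F$. Now define
\[
\omega=\bar\phi-\rho\star\bar\phi+zK\star\bar f,\qquad\hat v(y,z)=\int_{z/2}^z\omega(y,s)\frac{\dd s}{s^2},\qquad\hat u=(\hat v,0).
\]
As $\dv_y\bar\phi=-\bar f$, we have $\dv_y\omega=0$. Hence $\hat u$ is solenoidal, and it vanishes outside $\{\delta<z<1\}$. With $q=\omega/z$ and $H=\bar\phi/z=2\int_{1/2}^1\tau G(y,\tau z)\dd\tau$, differentiation gives
\begin{equation}\label{hat}
\begin{aligned}
z\partial_z\hat v&=q(y,z)-q(y,z/2),\\
q&=H-\rho\star H+K\star\bar f,\\
zD_y\hat v&=\int_{1/2}^1(D_y\omega)(y,\tau z)\frac{\dd\tau}{\tau^2},\\
D_y\omega&=\bar N-\sym(\nabla\rho\star H)+\sym\big(K\star(z\nabla_y\bar f)\big),\\
z\nabla_y\bar f&=4\int_{1/2}^1X_{yz}(y,\tau z)\frac{\dd\tau}\tau-2\big(g(y,z)-g(y,z/2)\big).
\end{aligned}
\end{equation}
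Products of vectors in the fourth line are tensor products.

By Hardy's inequality, the $L^p$ norms of $N$, $f$, $G$ and $g=(v-\phi)/z$ are bounded by a multiple of $\|\nabla u\|_p$. It follows from \eqref{split} and \eqref{hat} that
\begin{equation}\label{testbound}
\|zDU\|_p+\|zD\hat u\|_p\lesssim\|\nabla u\|_p.
\end{equation}
We will take $\tilde u=U+\eta\hat u$ with a small absolute constant $\eta\ge0$.

\medskip\noindent\textbf{The deviation from a shear flow.}
We use the shifted powers $\varphi_a(t)=(a+t)^{p-2}t^2$ for $a,t\ge0$, and the map $V(A)=|A|^{(p-2)/2}A$. For vectors or matrices $A,B$, the relations
\begin{equation}\label{mono}
\begin{gathered}
(S(A)-S(B)):(A-B)\sim|V(A)-V(B)|^2\sim\varphi_{|B|}(|A-B|),\\
|S(A)-S(B)|\lesssim(|B|+|A-B|)^{p-2}|A-B|
\end{gathered}
\end{equation}
are standard \cite{DE}. The function $\varphi_a$ is convex, $\varphi_a(t)/t$ is increasing, and
\[
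\varphi_a(\lambda t)\le\max(\lambda^{3/2},\lambda^{5/2})\,\varphi_a(t).
\]
For every $\eps>0$ we have Young's inequality and the change of shift (compare \cite{DK}):
\begin{align}
(a+s)^{p-2}st&\le\eps\varphi_a(s)+C_\eps\varphi_a(t),\label{young}\\
\varphi_a(t)&\le C_\eps\varphi_b(t)+\eps\varphi_a(|a-b|).\label{shift}
\end{align}
For \eqref{young}, distinguish whether $t\le\eps s$ or not. For \eqref{shift}, either $t\le\eps^{2/3}|a-b|$, or $a+t$ and $b+t$ are comparable. Note also that $\varphi_a(|a-b|)\sim\varphi_b(|a-b|)$.

Let $\dd\nu=\dd x/z$, and set
\[
\M=\int\varphi_{|U|}(|X|)\dd\nu,\qquad\NN=\int\varphi_{|U|}(|N|)\dd\nu.
\]
For $\gamma=(\xi,\tau)\in\R^2\times(0,\infty)$, we write
\[
F^\gamma(y,z)=F(y+z\xi,\tau z),\qquad|\gamma|=1+|\xi|+|\log\tau|.
\]
These changes of variables form a group and preserve $\nu$. The first lemma is a Korn--Poincar\'e inequality. Its proof uses the classical device of integrating the strain along segments.

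\begin{lemma}\label{L1}
For every $\gamma$,
\[
\int\varphi_{|U|}(|U^\gamma-U|)\dd\nu\lesssim|\gamma|^2\M.
\]
\end{lemma}

\begin{proof}
By \eqref{mono}, the left-hand side is comparable to $d(\gamma)^2$, where
\[
d(\gamma)=\|V(U^\gamma)-V(U)\|_{L^2(\nu)}.
\]
Let $d_*<\infty$ be the supremum of $d$ over $\Gamma=\{|\xi|\le1,\ 1/2\le\tau\le2\}$. Since $\nu$ is invariant, $d$ is subadditive under composition, and hence $d(\gamma)\lesssim|\gamma|d_*$. It remains to prove that $d_*^2\lesssim\M$.

Let $\gamma=(\xi,\tau)\in\Gamma$, let $e=(\xi,\tau-1)$, and put $x'=x+ze$, so that $U^\gamma(x)=U(x')$. We compare $x$ and $x'$ with three distant points $x_i=x+Jz\alpha_i$. Here $J$ is large and
\[
\alpha_1=(1,0,1),\qquad\alpha_2=(0,1,1),\qquad\alpha_3=(0,0,1).
\]
We have $U(x_i)=U^{\gamma_i}(x)$, where $\gamma_i$ consists of a dilation of the height by $1+J$ followed by a horizontal step from $\Gamma$. Therefore $d(\gamma_i)\lesssim d_*\log J$.

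Write $x_i-x'=Jz\beta_i$, that is, $\beta_i=\alpha_i-e/J$. Then
\begin{align*}
\beta_i\cdot(U(x')-U(x))={}&\alpha_i\cdot(U(x_i)-U(x))-\beta_i\cdot(U(x_i)-U(x'))\\
&-J^{-1}e\cdot(U(x_i)-U(x)).
\end{align*}
The first two terms on the right are integrals of $\alpha_i\cdot DU\alpha_i$ and $\beta_i\cdot DU\beta_i$ along the segments $[x,x_i]$ and $[x',x_i]$. These segments lie above the height $z/2$. For large $J$, the $\beta_i$ form a basis that is close to the fixed basis $\alpha_i$. Thus
\[
|U^\gamma-U|\lesssim\frac1J\sum_i|U^{\gamma_i}-U|+J\int|X^{\gamma'}|\dd\mu(\gamma'),
\]
where $\mu$ is a probability measure, independent of $x$, on a set with $|\gamma'|\lesssim J$. For such $\gamma'$, inequality \eqref{shift} and the invariance of $\nu$ give
\[
\int\varphi_{|U|}(|X^{\gamma'}|)\dd\nu\lesssim C_\eps\M+\eps J^2d_*^2.
\]
We apply $\varphi_{|U|}$ to the pointwise bound, use Jensen's inequality and integrate. The result is
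\[
d_*^2\lesssim\big(J^{-3/2}\log^2J+\eps J^{9/2}\big)d_*^2+C_\eps J^{5/2}\M.
\]
Choosing first $J$ large and then $\eps$ small completes the proof.
\end{proof}

We call a field $F$ \emph{controlled} if $\int\varphi_{|U|}(|F|)\dd\nu\lesssim\M$. In particular, $X$ is controlled, and so are sums of boundedly many controlled fields.

\begin{lemma}\label{L2}
The fields $g-G$, $f$, $q$ and $zD\hat u-\diag(N,0)$ are controlled.
\end{lemma}

\begin{proof}
If $F$ is controlled, then \eqref{shift} and Lemma \ref{L1} give $\int\varphi_{|U|}(|F^\gamma|)\dd\nu\lesssim|\gamma|^2\M$. Let $\mu$ be a possibly tensor-valued measure with $\int|\gamma|^2\dd|\mu|\lesssim1$. By Jensen's inequality, both
\[
\int F^\gamma\dd\mu(\gamma)\qquad\text{and}\qquad\int(U^\gamma-U)\dd\mu(\gamma)
\]
are controlled. We use this repeatedly.

First, $G-g=\int_0^1(g(y,\tau z)-g(y,z))\dd\tau$ is controlled, and so is $H-\frac34g$. The kernels $\delta_0-\rho$ and $\nabla\rho$ have mean zero. They therefore map each of $g$, $f$, $G$ and $H$ to a controlled field. Since $\rho\star f=-\sum_i\partial_i\rho\star G_i$, we conclude that
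\[
f=(f-\rho\star f)+\rho\star f
\]
is controlled. By \eqref{hat}, so are $q$, $z\partial_z\hat v$, $z\nabla_y\bar f$ and $D_y\omega-\bar N$. Finally, for $1/4\le\tau\le1$, the difference
\[
N(y,z)-N(y,\tau z)=\int_\tau^1X_{yy}(y,sz)\frac{\dd s}s
\]
is controlled. As $\int_{1/2}^1\tau^{-2}\dd\tau=1$, it follows that $zD_y\hat v-N$ is controlled.
\end{proof}

\medskip\noindent\textbf{The term generated by $U$.}
By \eqref{split} and \eqref{mono},
\begin{equation}\label{I1}
\int S(Du):DU\dd x\ge c\int\varphi_{|R|}(|X|)\dd\nu+\int S(R):DU\dd x.
\end{equation}
The last integral is linear in $X$, so the first one cannot absorb it directly. For $p=2$ it vanishes. The next lemma shows that in general it is both quadratic and small.

\begin{lemma}\label{L3}
We have
\[
\Big|\int S(R):DU\dd x\Big|\lesssim|p-2|\,(\M+\NN).
\]
\end{lemma}

\begin{proof}
Let $Y=|X|+|N|+|g-G|$. By Lemma \ref{L2}, $\int\varphi_{|U|}(Y)\dd\nu\lesssim\M+\NN$. It is thus enough to write $S(R):DU$ as a divergence plus terms that are bounded by a multiple of $|p-2|\varphi_{|U|}(Y)/z$. We call such terms negligible.

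From the block form of $R$ and $X$,
\begin{equation}\label{RDU}
S(R):DU=2|R|^{p-2}\,U\cdot DUe_z+\tfrac12|R|^{p-2}\,\partial_z\big(|N|^2-f^2\big).
\end{equation}
We replace the weight $|R|$ by $m$ in the first term and by $r$ in the second, where
\[
m=\sqrt2\,|U|,\qquad r=\big(|N|^2+f^2+2|G|^2\big)^{1/2}.
\]
Since $|R|^2=|N|^2+f^2+2|g|^2$ and $|f|\le\sqrt2|N|$, the numbers $|R|$, $m$ and $r$ differ from each other by $O(Y)$. For any two of them, say $s\le t$, we have
\begin{align*}
s\,|s^{p-2}-t^{p-2}|&\le|p-2|\int_s^t\sigma^{p-2}\dd\sigma\\
&\lesssim|p-2|\,t^{p-2}(t-s)\lesssim|p-2|\,(|U|+Y)^{p-2}Y.
\end{align*}
Moreover,
\[
z|U\cdot DUe_z|\lesssim\min(m,|R|)\,Y,\qquad z\big|\partial_z(|N|^2-f^2)\big|\lesssim\min(r,|R|)\,Y.
\]
Hence both replacements produce negligible errors.

For the first term, $\dv U=0$ gives the identity
\begin{equation}\label{null}
\begin{aligned}
2|U|^{p-2}\,U\cdot DUe_z={}&\dv\Big(\tfrac1p|U|^pe_z+f|U|^{p-2}U\Big)\\
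&-(p-2)f|U|^{p-4}\,U\cdot DU\,U.
\end{aligned}
\end{equation}
The remainder is negligible, because
\[
|U|^{p-2}|f|\sim(|U|+|f|)^{p-2}|f|\lesssim(|U|+Y)^{p-2}Y.
\]
For the second term,
\[
r^{p-2}\partial_z(|N|^2-f^2)=\partial_z\big(r^{p-2}(|N|^2-f^2)\big)-(p-2)r^{p-3}(|N|^2-f^2)\,\partial_zr.
\]
Here $z|\partial_zr|\lesssim Y$, because $z\partial_zN$ and $z\partial_zf$ are blocks of $X$ and $z\partial_zG=g-G$. In addition,
\[
r^{p-3}\big||N|^2-f^2\big|\lesssim r^{p-2}|N|\lesssim(|U|+Y)^{p-2}Y.
\]
So this remainder is negligible as well.

The expressions under the derivatives are functions of $U$, or of $(N,f,G)$, that are smooth away from the origin and homogeneous of degree $p>1$. They are therefore $C^1$. They are also compactly supported in $z$, so the divergences integrate to zero.
\end{proof}

\medskip\noindent\textbf{The term generated by $\hat u$.}
The horizontal test field supplies the missing control of $\NN$.

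\begin{lemma}\label{L4}
There are absolute constants $c,C>0$ such that
\[
\int S(Du):D\hat u\dd x\ge c\,\NN-C\M.
\]
\end{lemma}

\begin{proof}
Let
\[
R_0=\begin{pmatrix}0&g\\g^T&0\end{pmatrix},\qquad A=Du-R_0.
\]
By \eqref{split} and Lemma \ref{L2}, the fields $A-\diag(N,0)$ and $E=zD\hat u-A$ are controlled. Since $\big||U|-|g|\big|\le|f|$ and $f$ is controlled, \eqref{shift} lets us exchange the shifts $|U|$ and $|g|$ at the cost of a constant factor and an error $C\M$. From \eqref{mono} and \eqref{young}, we obtain
\begin{align*}
\int(S(Du)-S(R_0)):D\hat u\dd x&\ge\int\Big(c\,\varphi_{|g|}(|A|)-C\varphi_{|g|}(|E|)\Big)\dd\nu\\
&\ge c\,\NN-C\M.
\end{align*}
For the remaining part, we use the first line of \eqref{hat} and the invariance of $\nu$:
\[
\int S(R_0):D\hat u\dd x=2^{\frac{p-2}2}\int S(g)\cdot z\partial_z\hat v\dd\nu
=2^{\frac{p-2}2}\int\big(S(g)-S(g^{(0,2)})\big)\cdot q\dd\nu.
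\]
Both $g^{(0,2)}-g$ and $q$ are controlled. By \eqref{mono} and \eqref{young}, the last integral is bounded in absolute value by $C\M$.
\end{proof}

\medskip\noindent\textbf{Planar flows.}
In two dimensions, $\hat u$ is not needed, and for $p\ge2$ we can follow the constants.

\begin{lemma}\label{L5}
If $u$ is planar and $2\le p\le5/2$, then $\int S(Du):DU\dd x\gtrsim\M$.
\end{lemma}

\begin{proof}
We write $y$ for $y_1$ and regard $g$ and $G$ as scalars. Trace-free symmetric $2\times2$ matrices are determined by their second column. Under this identification, $R$ becomes $U$ and $X$ becomes $W=zDUe_z$. Hence
\[
\int S(Du):DU\dd x=2^{p/2}(\mathcal Q+\mathcal I),
\]
where
\[
\mathcal Q=\int(S(U+W)-S(U))\cdot W\dd\nu\sim\M,\qquad\mathcal I=\int S(U)\cdot W\dd\nu.
\]
We may assume that $\mathcal I<0$. Let $\|F\|^2=\int|U|^{p-2}|F|^2\dd\nu$.

For $0\le s\le1$ and vectors $A,B$, we have
\begin{equation}\label{45}
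(|A|^sA-|B|^sB)\cdot(A-B)\ge\tfrac45\max(|A|,|B|)^s|A-B|^2.
\end{equation}
Indeed, if $|A|=1\ge|B|=t$, then $|A-B|\le1+t$ and the left-hand side equals
\[
\tfrac12(1+t^s)|A-B|^2+\tfrac12(1-t^s)(1-t^2)\ge\frac{1+t^{s+1}}{1+t}|A-B|^2\ge\frac{1+t^2}{1+t}|A-B|^2.
\]
In particular, $\mathcal Q\ge\frac45\|W\|^2$. The operator norm of $zDU$ is $|W|$, so \eqref{null} gives
\begin{equation}\label{Ibound}
|\mathcal I|\le\tfrac{p-2}2\|f\|\,\|W\|\le\tfrac14\|f\|\,\|W\|.
\end{equation}

Next we bound the full gradient. We have $z^2|\nabla U|^2=4|W|^2+2z^2\det\nabla U$ and
\[
p|U|^{p-2}\det\nabla U=\partial_y\big(|U|^{p-2}(g\partial_zf-f\partial_zg)\big)-\partial_z\big(|U|^{p-2}(g\partial_yf-f\partial_yg)\big).
\]
We multiply the latter identity by $z$ and integrate. Using $\partial_yg=-\partial_zf$ and $\int|U|^{p-2}U\cdot\partial_zU\dd x=0$, we find
\[
p\int z|U|^{p-2}\det\nabla U\dd x=\int|U|^{p-2}U\cdot\nabla f\dd x=2\mathcal I<0.
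\]
Therefore $\|z\nabla U\|\le2\|W\|$, and thus $\|z\partial_yU\|\,\|z\partial_zU\|\le2\|W\|^2$.

It remains to bound $\|f\|$. Minkowski's inequality and \eqref{45} with $s=(p-2)/2$ give
\begin{align*}
\|G-g\|&\le\frac54\int_0^1\|V(U^{(0,\tau)})-V(U)\|_{L^2(\nu)}\dd\tau\\
&\le\frac54\|z\partial_zV(U)\|_{L^2(\nu)}\int_0^1|\log\tau|\dd\tau\le\frac{5p}8\|z\partial_zU\|.
\end{align*}
Since $f=-z\partial_yG$, an integration by parts yields
\begin{align*}
\|f\|^2&=\int(G-g)\,\partial_y(|U|^{p-2}f)\dd x+\int|U|^{p-2}f\,\partial_zf\dd x\\
&\le(p-1)\|G-g\|\,\|z\partial_yU\|+\|f\|\,\|W\|\le5\|W\|^2+\|f\|\,\|W\|,
\end{align*}
where we used $\frac54p(p-1)\le5$. It follows that $\|f\|\le3\|W\|$. By \eqref{Ibound}, $|\mathcal I|\le\frac34\|W\|^2\le\frac{15}{16}\mathcal Q$, which proves the lemma.
\end{proof}

We can now assemble the weighted inequality.

\begin{proof}[Proof of Proposition \ref{P1}]
We first show that, for a suitable $\eta$, the field $\tilde u=U+\eta\hat u$ satisfies
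\begin{equation}\label{coercive}
\int S(Du):D\tilde u\dd x\gtrsim\M.
\end{equation}
In the planar case with $2\le p\le5/2$, this is Lemma \ref{L5} with $\eta=0$.

In the general case, let $\M'=\int\varphi_{|R|}(|X|)\dd\nu$. Since $\big||R|-\sqrt2|U|\big|\lesssim|N|$, inequality \eqref{shift} gives $\M\le C_\eps\M'+\eps\NN$ for every $\eps>0$. Lemma \ref{L4} therefore implies
\[
\int S(Du):D\hat u\dd x\ge c_1(\M+\NN)-C_1\M'.
\]
By \eqref{I1} and Lemma \ref{L3},
\[
\int S(Du):DU\dd x\ge c_2\M'-C_2|p-2|(\M+\NN).
\]
All four constants are uniform for $3/2\le p\le5/2$. The choices $\eta=c_2/C_1$ and $\eps_0=\min\{1/2,\eta c_1/(2C_2)\}$ give \eqref{coercive}.

Finally, we apply Lemma \ref{L1} with $\gamma=(0,1/2)$. As $U^\gamma=0$ for $z<2\delta$ and $|U|\ge|w|/z$,
\[
\M\gtrsim\int_{\{z<2\delta\}}|U|^p\dd\nu\gtrsim\frac1{\delta^{p+1}}\int_{\{z<2\delta\}}|w|^p\dd x.
\]
The other properties of $\tilde u$ follow from its construction and from \eqref{testbound}.
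\end{proof}

Because the vertical component of $\tilde u$ is $w$ times a function of $z$, the work of buoyancy on $\tilde u$ is a weighted average of the heat flux. This gives the first part of the theorem.

\begin{proof}[Proof of \eqref{main1}]
Let $\chi(z)$ be smooth and nonincreasing, with $\chi=1$ for $z\le1/16$ and $\chi=0$ for $z\ge1/8$. At a fixed time, let
\[
u^*=\chi u+\chi'\Big(\int_0^zv\dd z',\,0\Big).
\]
This field is solenoidal, equals $u$ for $z\le1/16$, and satisfies $\|\nabla u^*\|_p\lesssim\|\nabla u\|_p$. Its horizontal part is $\partial_z(\chi\int_0^zv\dd z')$, which has vertical integral zero.

We extend $u^*$ by zero, translate it upwards by $\delta$, apply Proposition \ref{P1}, and translate the resulting test field back. We obtain a field $\tilde u$ that is admissible in \eqref{weak}, with
\[
\tilde w=kw,\qquad k(z)=\frac{\chi(z)}{z+\delta},\qquad\|(z+\delta)D\tilde u\|_p\lesssim\|\nabla u\|_p.
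\]
Since $u^*$ and $u$ differ only where $z\ge1/16$, H\"older's inequality and \eqref{weak} give
\[
\frac c{\delta^{p+1}}\int_{\{z<\delta\}}|w|^p\dd x\le\int S(Du^*):D\tilde u\dd x\le\Ra\int k\,wT\dd x+C\|\nabla u\|_p^p.
\]

We now average in time. The weight $k$ is nonnegative and nonincreasing, $k(1)=0$, and $T\le1$ with equality at $z=0$. Hence
\[
\int_0^1k\,\partial_z\la T\ra\dd z=-k(0)-\int_0^1k'\la T\ra\dd z\le0.
\]
Together with \eqref{flux}, this yields
\[
\int_0^1k\la wT\ra\dd z\le\int_0^1kj\dd z\le(\Nu+1)\log(1+1/\delta).
\]
Using \eqref{energy} and \eqref{loc}, we arrive at
\[
\Nu^{2p}\lesssim\Ra\,\Nu\log\Nu.
\]
By \eqref{howard}, $\log\Nu\lesssim\log\Ra$, and \eqref{main1} follows.
\end{proof}

\subsection{General power-law exponents}\label{S23}

In this subsection, $1<p<\infty$ is arbitrary. In the spirit of Savar\'e \cite{Savare}, we compare the velocity with a copy of itself that is lifted off the bottom plate. The maximum principle bounds the resulting change in the work of buoyancy.

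\begin{lemma}\label{L6}
For $4\delta\le h\le1$,
\[
\frac1\delta\int_0^\delta\la|Du|^p\ra\dd z\lesssim\frac{\Ra\,\Nu}h+\Ra\,h^{1-1/p}(\Ra\,\Nu)^{1/p}.
\]
\end{lemma}

\begin{proof}
Fix a time and extend $u$ by zero to $z<0$. Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $(-\infty,1/4]$ and $\zeta=0$ on $[1,\infty)$. Set
\[
\Phi(z)=z-\delta\zeta(z/h),\qquad u^\sharp(y,z)=\big(\Phi'(z)\,v(y,\Phi(z)),\ w(y,\Phi(z))\big).
\]
Then $u^\sharp\in W^{1,p}_0$ is solenoidal, vanishes for $z\le\delta$, and equals $u$ for $z\ge h$.

We have $0\le\Phi'-1\lesssim\delta/h$ and $|\Phi''|\lesssim\delta/h^2$. For $z<h$, this gives
\[
|Du^\sharp|^p\le\Big(|Du|^p+C\frac\delta h\big(|\nabla u|+h^{-1}|v|\big)^p\Big)\circ\Phi.
\]
We change variables, using $\Phi'\ge1$, and apply Poincar\'e's inequality on $(0,h)$. This yields
\[
\int\big(|Du^\sharp|^p-|Du|^p\big)\dd x\lesssim\frac\delta h\|\nabla u\|_p^p.
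\]
Since $0\le z-\Phi(z)\le\delta$, we also have
\[
\int|w^\sharp-w|\dd x\le\delta\int_{\{z<h\}}|\partial_zw|\dd x\le\delta h^{1-1/p}\|\nabla u\|_p.
\]

By convexity, the function
\[
\tfrac1p|Du^\sharp|^p-\tfrac1p|Du|^p-S(Du):(Du^\sharp-Du)
\]
is nonnegative. For $z<\delta$ it equals $(1-\frac1p)|Du|^p$. We integrate it and use \eqref{weak} with $\tilde u=u^\sharp-u$, together with $|T|\le1$. The result is
\[
\int_{\{z<\delta\}}|Du|^p\dd x\lesssim\frac\delta h\|\nabla u\|_p^p+\Ra\,\delta h^{1-1/p}\|\nabla u\|_p.
\]
The lemma follows by averaging in time and applying Jensen's inequality and \eqref{energy}.
\end{proof}

\begin{proof}[Proof of \eqref{main2}]
Let $h=\Lambda\,\Ra\,\Nu^{1-2p}$, where $\Lambda$ is a large constant depending only on $p$. If $h>1$, then $\Nu\lesssim\Ra^{1/(2p-1)}$, which is stronger than \eqref{main2}. So we may assume that $h\le1$.

The condition $h\ge4\delta$ reads $\Lambda\Ra\ge16\,\Nu^{2p-2}$. By \eqref{howard}, it holds for large $\Lambda$. Combining \eqref{loc} with Lemma \ref{L6}, we find
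\[
\Nu^{2p}\lesssim\Lambda^{-1}\Nu^{2p}+\Lambda^{1-1/p}\,\Ra^2\,\Nu^{3-2p}.
\]
For large $\Lambda$, the first term on the right can be absorbed. Hence $\Nu^{4p-3}\lesssim\Ra^2$, which completes the proof of Theorem \ref{T1}.
\end{proof}

\end{document}
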